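\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\M}{\mathbb M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ee}{\mathfrak e}
\newcommand{\eps}{\varepsilon}
\newcommand{\cns}{c_{\rm NS}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Arc}{Arc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ent}{Ent}

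\title{\sc Optimal Concentration for the Nodal Domains\\ of Random Spherical Harmonics\\ and Arithmetic Random Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nazarov and Sodin proved that the normalized number of nodal domains of a random spherical harmonic of degree $n$ deviates from its limit by $\eps$ with probability at most of order $\exp(-c\eps^{15}n)$, and asked for a better power of $\eps$. We show that the optimal power is $1$: for small $\eps$ and large $n$ this probability lies between $\exp(-C\eps n)$ and $\exp(-c\eps n)$. The rate is thus linear, rather than quadratic as for a Gaussian tail; this is a large deviation form of Berry's cancellation. The upper bound also holds for Arithmetic Random Waves along equidistributed sequences. Equally optimal is the accompanying stability theorem: no perturbation of $L^2$-norm $\delta$ changes the normalized nodal count of a typical eigenfunction by more than $O(\delta^2)$. The proofs combine a Gaussian mixture representation for the local limits of arbitrary perturbations with a power saving for the number of long nodal lines of the random plane wave.
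\end{abstract}

\section{Introduction and general framework}

\subsection{Random eigenfunctions and their nodal domains}

The geometry of Gaussian Laplace eigenfunctions on the sphere and on the torus has been studied intensively for about two decades. Typical fluctuations of local functionals are by now well understood. In particular, Cammarota, Marinucci and Rossi \cite{CMR} showed that the Lipschitz-Killing Curvatures of toral excursion sets reduce, at first order, to a multiple of the centred $L^2$-norm of the field. The multiple vanishes at level zero, which accounts for the small variances known as Berry's cancellation \cite{Berry,KKW}. Much less is known about large deviations, and about non-local functionals such as the number of nodal domains. This paper addresses both.

Let $\cH_n$ be a real eigenspace of the Laplacian on a surface $\M$, with eigenvalue $E_n$ and dimension $\cN_n$. We treat two models together.
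\begin{enumerate}
\item \emph{Random Spherical Harmonics}: $\M=\mathbb S^2$, $E_n=n(n+1)$ and $\cN_n=2n+1$.
\item \emph{Arithmetic Random Waves}: $\M=\R^2/\Z^2$, $E_n=4\pi^2n$, and $\cN_n$ is the number of $\lambda\in\Z^2$ with $|\lambda|^2=n$. Here $n$ tends to infinity along any sequence for which the points $\lambda/\sqrt n$ equidistribute on the unit circle. There is such a sequence of density one among the sums of two squares \cite{EH}.
\end{enumerate}
Write $\|\cdot\|$ for the $L^2$-norm with respect to the uniform probability measure on $\M$. For an orthonormal basis $(u_j)$ of $\cH_n$ and independent standard Gaussian variables $(a_j)$, set
\[
f_n:=\frac1{\sqrt{\cN_n}}\sum_{j=1}^{\cN_n}a_ju_j .
\]
The nodal domains of $g\in\cH_n$ are the connected components of $\{g\ne0\}$. We normalize their number by
\[
\cB^+(g):=\frac{\#\{\text{components of }\{g>0\}\}}{E_n\,{\rm area}(\M)},\qquad \cB(g):=\cB^+(g)+\cB^+(-g).
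\]
By the Faber--Krahn inequality, $\cB$ is bounded by an absolute constant. In both models $\E\cB(f_n)$ converges to the Nazarov--Sodin constant $\cns>0$ of the random plane wave \cite{NS09,NS16,Roz}. Moreover, for every $\eps>0$,
\begin{equation}\label{NS}
\P\big(|\cB(f_n)-\cns|>\eps\big)\le C(\eps)e^{-c(\eps)\cN_n},\qquad c(\eps)\ge c\,\eps^{15}.
\end{equation}
This is the main theorem of \cite{NS09} on the sphere, and is due to Rozenshein \cite{Roz} on the torus. Nazarov and Sodin showed that the speed $\cN_n$ is the right one on the sphere, and asked for a reduction of the exponent $15$ \cite[Remark 1.2]{NS09}.

\subsection{Notation}\label{sec-not}

The letters $c,C$ and the symbol $\lesssim$ refer to positive absolute constants. We write $B(z,r)$ for planar discs, $B_r:=B(0,r)$, $\sigma$ for the uniform probability measure on the unit circle, and $\phi,\Phi$ for the standard Gaussian density and distribution function.

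A \emph{wave} is a real solution of $\Delta G+G=0$ on $\R^2$. The \emph{random plane wave} $F$ is the centred Gaussian wave with covariance $J_0(|x-y|)$. Its Cameron--Martin space $H$ consists of the real functions $h(x)=\int e^{i\langle x,\xi\rangle}s(\xi)\,\sigma(d\xi)$, with norm $|h|:=\|s\|_{L^2(\sigma)}$. Translations and rotations are isometries of $H$, and $\sup|\partial^\alpha h|\le|h|$.

Every wave has an expansion $G=\sum_{j\in\Z}b_j(G)e_j$, where
\[
e_j(re^{i\theta}):=i^jJ_j(r)e^{ij\theta},\qquad b_{\pm j}(G)=(-i\partial_1\mp\partial_2)^{j}G(0)\quad(j\ge0).
\]
The $e_j$ form an orthonormal basis of the complexification of $H$. Let $P_KG:=\sum_{|j|\le K}b_j(G)e_j$, an element of the $(2K+1)$-dimensional subspace $H_K$ of $H$. We denote by $\gamma_{y,A}$ the Gaussian measure on $H_K$ with mean $y$ and covariance $I+A$; thus $\gamma:=\gamma_{0,0}$ is the law of $P_KF$. The bound $|J_j(r)|\le(r/2)^{|j|}/|j|!$ gives
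\begin{equation}\label{tail}
\|e_j\|_{C^1(B_{7R})}\lesssim e^{-2|j|},\qquad |j|>100R,\ R\ge1 .
\end{equation}
A second-order stationary wave has its spectrum on the unit circle, so
\begin{equation}\label{modes}
\E|b_j(G)|^2=\E|G(0)|^2,\qquad j\in\Z .
\end{equation}
The same holds for waves with values in a Hilbert space.

For a finite measure $\nu$ on $\R^2$, $s\in L^2(\nu)$ and $L\ge1$ we have
\begin{equation}\label{planch}
\int_{B_L}\Big|\int e^{i\langle x,k\rangle}s(k)\,\nu(dk)\Big|^2dx\lesssim L^2\sup_k\nu\big(B(k,1/L)\big)\,\|s\|_{L^2(\nu)}^2 .
\end{equation}
To see this, multiply by a dilated bump function with Fourier transform supported in $B_{1/L}$, then use Plancherel's theorem and the Cauchy--Schwarz inequality. In particular $\int_{B_L}|\partial^\alpha h|^2\lesssim L|h|^2$ for $h\in H$.

A \emph{nodal arc} of $G$ is a simple arc contained in $\{G=0\}$; its \emph{chord} is the distance between its endpoints. We write $\Arc(G;a,b)$ for the largest number of disjoint nodal arcs in $B_b$ with chord at least $a$. Finally, $G$ is \emph{$\tau$-stable} on a set if $|G|+|\nabla G|\ge\tau$ there.

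\section{Main results}\label{sec-main}

Our main theorem determines the order of $c(\eps)$ in \eqref{NS} on the sphere.

\begin{theorem}\label{main}
There are absolute constants $c,C,\eps_0>0$ with the following properties.
\begin{enumerate}
\item[(i)] In both models, for every $\eps>0$,
\[
\limsup_{n\to\infty}\frac1{\cN_n}\log\P\big(|\cB(f_n)-\cns|>\eps\big)\le-c\,\eps .
\]
\item[(ii)] On the sphere, for $0<\eps<\eps_0$,
\[
\liminf_{n\to\infty}\frac1{\cN_n}\log\P\big(\cB(f_n)<\cns-\eps\big)\ge-C\eps .
\]
\end{enumerate}
\end{theorem}

The Gaussian concentration inequality for a Lipschitz functional gives the rate $\eps^2$. Part (i) goes beyond this, although $\cB$ is not even continuous. The reason is that the nodal count of a typical eigenfunction has no first order response in any direction.

\begin{theorem}\label{stab}
There is an absolute constant $C$ such that, in both models and for every $\delta>0$,
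\[
\P\Big(\sup_{h\in\cH_n,\ \|h\|\le\delta}|\cB(f_n+h)-\cns|\le C\delta^2\Big)\longrightarrow1 .
\]
\end{theorem}

Note that $h$ may depend on $f_n$ in any way. On the sphere $C\delta^2$ cannot be replaced by $o(\delta^2)$, see \S\ref{sec-lower}.

The method also applies to two of the Lipschitz-Killing Curvatures. Let $\mathcal L_2(g;u)$ be the proportion of $\M$ on which $g\ge u$, let $\mathcal L_0(g;u)$ be the Euler-Poincar\'e characteristic of that set, and put
\[
\mathcal R(g;u):=\mathcal L_2(g;u)-(1-\Phi(u))-\tfrac12u\phi(u)\big(\|g\|^2-1\big).
\]
This is the remainder in the reduction principle of \cite{CMR} for the excursion area.

\begin{corollary}\label{cor}
The bound in Theorem \ref{main}(i) holds with $\cB(f_n)-\cns$ replaced by $\mathcal R(f_n;u)$, for any $u\in\R$, and on the sphere by $\mathcal L_0(f_n;0)/E_n$. Consequently, for $u\neq0$, the lower and upper limits in $n$ of
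\[
-\frac1{\cN_n}\log\P\big(|\mathcal L_2(f_n;u)-(1-\Phi(u))|>\eps\big)
\]
are both equal to $\eps^2(u\phi(u))^{-2}(1+O_u(\eps))$ as $\eps\to0$.
\end{corollary}

One ingredient of the proofs concerns the nodal percolation of the random plane wave and is of separate interest. The nodal length in $B_{5R}$ is of order $R^2$, which allows about $R$ disjoint arcs of size $R$. We gain a power.

\begin{theorem}\label{arcs}
There is $\kappa\in(0,1)$ such that, for all $R\ge1$,
\[
\P\big(\Arc(F;R/4,5R)>R^{1-\kappa}\big)\lesssim\exp(-R^{\kappa}).
\]
\end{theorem}

\section{Outline of the paper}

\subsection{On the proofs}\label{sec-outline}

All our upper bounds come from one estimate. It says that expectations move by the \emph{square} of the Wasserstein distance.

\begin{proposition}\label{transport}
Let $\delta>0$. Along any subsequence of $n$, let $g_n$ be random elements of $\cH_n$, coupled with $f_n$ so that $\E\|g_n-f_n\|^2\le\delta^2$. Then, for every $u\in\R$,
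\[
\limsup_n\big|\E\cB^+(g_n)-\tfrac12\cns\big|\lesssim\delta^2,\qquad\limsup_n|\E\mathcal R(g_n;u)|\lesssim\delta^2 .
\]
\end{proposition}

To prove it we look at $g_n$ at the scale of the wavelength, as in \cite{ABL}. Choose a uniform point $o\in\M$, independent of everything else, and an orthonormal frame at $o$ (uniform on the sphere, the standard one on the torus). We \emph{read} functions on $\M$ in the chart $x\mapsto\exp_o(x/\sqrt{E_n})$, $x\in\R^2$, without changing their names.

In these charts the covariance $r_n(x,y)$ of $f_n$ tends to $J_0(|x-y|)$, by Hilb's asymptotics on the sphere and by equidistribution on the torus. If $\E\|g_n\|^2$ is bounded, elliptic estimates show that $g_n$ is tight in $C^\infty(\R^2)$ and that its limits are waves. Joint limits are stationary: moving the frame by $z/\sqrt{E_n}$ preserves its law, and changes the chart by the translation $z$ up to an error $o(1)$.

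The next statement says that, although $g_n$ is arbitrary, its local limit is a mixture of Gaussian measures.

\begin{proposition}\label{structure}
Let $g_n$ be as in Proposition \ref{transport}. Along a subsequence, $g_n$ converges in law to a wave $g$, jointly with any prescribed bounded random variables. The limit can be realized on a space carrying a $\sigma$-field $\cI$ and an $\cI$-measurable variable $\ee\ge\delta^2$ with $\E\ee\lesssim\delta^2$, in such a way that:
\begin{enumerate}
\item[(a)] given $\cI$, the wave $g$ is stationary and centred, and $\E[g(0)^2|\cI]\lesssim1+\ee$;
\item[(b)] for an absolute $c_0>0$ and each $K\ge0$, on the event $\{(K+1)\ee\le c_0\}$ the conditional law of $P_Kg$ given $\cI$ is $\E[\gamma_{y,A}|\cI]$. Here $A$ is an $\cI$-measurable symmetric operator with $\|A\|_\HS\le1/8$, and $y$ is a random element of $H_K$, with
\[
\E[y|\cI]=0,\qquad \|A\|_\HS^2+\E[|y|^2|\cI]\lesssim(K+1)\ee .
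\]
Moreover $A=A_0+A_1$, where $\|A_1\|_\HS\lesssim(K+1)\ee$ and the average of $A_0$ under conjugation by rotations of the plane is a multiple of the identity.
\end{enumerate}
\end{proposition}

We then split the nodal count according to the dyadic size $R$ of the domains. The piece at scale $R$ depends essentially on $P_Kg$ with $K\approx R$. In its expansion around $\gamma$ the first order terms vanish, by stationarity and by the invariance of the count under rotations and under $G\mapsto aG$, $a>0$. What remains is at most $R\ee$ times the size of the piece. The length bound gives size $1/R$, which is just too large to be summed over scales. Theorem \ref{arcs} makes the sum converge.

\subsection{Discussion}

\subsubsection{Previous work}

As far as we know, the exponent in \eqref{NS} has not been improved in the literature. Priya \cite{Priya} obtained local and planar versions with exponent $16$. The variance bound of Beliaev, McAuley and Muirhead \cite{BMM} concerns a different regime. For local functionals, moderate deviation principles at slowly growing speeds were proved in \cite{CMR,MRT,MRV}, and the passage to large deviations is proposed as a problem in \cite{MRV}.

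Several ideas below are borrowed. The use of stable zeros together with Gaussian isoperimetry is due to Nazarov and Sodin \cite{NS09}. Deducing concentration from a transportation inequality is Marton's method, in the Gaussian form of \cite{Tal}. The heat flow was used by Backhausz and Szegedy \cite{BSz} to prove Gaussianity of local limits of eigenvectors of random regular graphs. Decompositions of tilted measures into nearly Gaussian pieces appear in Eldan's work \cite{Eldan}, under a low complexity assumption that we do not make. Lemma \ref{straight} is a version of the straight runs argument of Aizenman and Burchard \cite{AB}, and small perturbations replace the FKG inequality also in \cite{MuRV}.

\subsubsection{Some more remarks}

\begin{remark}[On Berry's cancellation]
By Corollary \ref{cor}, at a level $u\ne0$ the excursion area has a quadratic rate, determined to first order by the norm $\|f_n\|$. The nodal count does not see the norm, and its rate has a corner at the mean. In terms of Laplace transforms, Theorem \ref{main}(i) gives $\log\E e^{t\cN_n(\cB(f_n)-\cns)}=o(\cN_n)$ for all $|t|<c$.
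\end{remark}

\begin{remark}[On scars]
The deviation in Theorem \ref{main}(ii) is produced by a bundle of Gaussian beams covering a proportion of order $\eps$ of the sphere. There the eigenfunction is close to a single plane wave and has few nodal domains; elsewhere it is unchanged.
\end{remark}

\begin{remark}[On what remains open]
We do not prove a full large deviation principle, nor identify $\lim_{\eps\to0}c(\eps)/\eps$. Our lower bound concerns only the lower tail on the sphere. Since $n\to\infty$ before $\eps\to0$, the results do not decide the variance predicted by Bogomolny and Schmit \cite{BS}.
\end{remark}

\subsection{Plan}

In \S\ref{sec-proofs} we derive Theorems \ref{main} and \ref{stab} and Corollary \ref{cor} from Proposition \ref{transport}. Proposition \ref{structure} is proved in \S\ref{sec-structure}, Theorem \ref{arcs} in \S\ref{sec-arcs}, and Proposition \ref{transport} in \S\ref{sec-count}. Three elementary lemmas on zero sets are collected in Appendix \ref{app}.

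\section{Proofs of the main results}\label{sec-proofs}

\subsection{An integral representation}

Let $C_*$ be such that all bounded nodal domains of waves have area at least $1/C_*$, and the same holds for the nodal domains of elements of $\cH_n$ when areas are multiplied by $E_n$. For a wave $G$, let $D_0=D_0(G)$ be the nodal domain containing the origin, and set
\[
\eta(G):=\one_{\{G(0)>0\}}\min\big(C_*,1/{\rm area}(D_0)\big).
\]
For $g_n\in\cH_n$ define $\eta_n$ in the same way, using the domain containing $o$ and areas multiplied by $E_n$. Averaging over $o$ gives
\begin{equation}\label{rep}
\E\cB^+(g_n)=\E\eta_n .
\end{equation}
We shall see in \S\ref{sec-count} that $\E\eta(F)=\cns/2$.

\begin{lemma}\label{semi}
Suppose that $g_n\to g$ locally uniformly in the charts, and $g(0)\neq0$. Then $\limsup\eta_n\le\eta(g)$. If $D_0(g)$ is bounded and $\nabla g\ne0$ on its boundary, then $\eta_n\to\eta(g)$. The same holds for sequences of waves.
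\end{lemma}

\begin{proof}
We may assume $g(0)>0$. A compact connected subset of $D_0(g)$ containing $0$ lies in the corresponding domain of $g_n$ for large $n$, and the area elements converge. This gives the inequality. In the regular case $g<0$ on the boundary of small neighbourhoods of $\overline{D_0(g)}$, so these neighbourhoods eventually contain the domain of $g_n$.
\end{proof}

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $\mathcal A_n:=\{\cB^+(f_n)>\cns/2+\eps\}$, and suppose that $\P(\mathcal A_n)\ge e^{-s\cN_n}$ along a subsequence. The law of $f_n$ conditioned on $\mathcal A_n$ has relative entropy at most $s\cN_n$ with respect to the law of $f_n$. Talagrand's inequality \cite{Tal} states that the squared quadratic Wasserstein distance to a standard Gaussian measure is at most twice the relative entropy. As $f_n$ is standard Gaussian for the norm $\sqrt{\cN_n}\|\cdot\|$, there is $g_n$ with the conditioned law and $\E\|g_n-f_n\|^2\le2s$. Proposition \ref{transport} yields $\eps\lesssim s$. The lower tail is treated in the same way, and the symmetry $f_n\mapsto-f_n$ gives the result for $\cB$.
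\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Let $p_n$ be the probability that some $h$ with $\|h\|\le\delta$ has $\cB(f_n+h)>\cns+C'\delta^2$. Suppose that $p_n\to p>0$ along a subsequence. On this event select such an $h$ measurably and put $g_n=f_n+h$; otherwise put $g_n=f_n$. Then $\E\|g_n-f_n\|^2\le2p\delta^2$ for large $n$. Since $\cB$ is bounded and $\cB(f_n)\to\cns$ in probability,
\[
\liminf\E\cB(g_n)\ge\cns+C'p\delta^2 .
\]
For a large absolute $C'$ this contradicts Proposition \ref{transport}, applied to $g_n$ and $-g_n$. Downward deviations are excluded likewise.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The proof of Theorem \ref{main}(i) applies word for word to $\mathcal R$. On the sphere, $\mathcal L_0(f_n;0)$ is almost surely the number of positive domains, minus the number of negative ones, plus $1$. The bound for it therefore follows from the one for $\cB^+$.

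By Cram\'er's theorem, $\|f_n\|^2-1$ satisfies a large deviation principle with speed $\cN_n$ and rate $(x-\log(1+x))/2=x^2/4+O(|x|^3)$. The event $|\mathcal R(f_n;u)|>L\eps^2$ has rate at least $cL\eps^2$, and is negligible for a large $L=L(u)$. The last assertion follows by taking $x=\pm2(\eps+O_u(\eps^2))/(u\phi(u))$.
\end{proof}

\subsection{The lower bound}\label{sec-lower}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Write points of the sphere as $x=(\cos s,\sin s\cos t,\sin s\sin t)$, $0<s<\pi$, and fix $\alpha\in(0,1)$. For $0\le j\le\alpha\sqrt n$ let $t_j=j/\sqrt n$ and
\[
q_j(x):=\big(\cos s+i\sin s\cos(t-t_j)\big)^n .
\]
Each $q_j$ is the $n$-th power of an isotropic linear form, hence a complex spherical harmonic of degree $n$. Also $|q_j|^2=(1-\sin^2s\,\sin^2(t-t_j))^n$ and $\|q_j\|^2\lesssim n^{-1/2}$. Set
\[
h_n:=a\sum_j{\rm Re}(\zeta_jq_j).
\]
Here the $\zeta_j$ are independent of each other and of $f_n$, with independent standard Gaussian real and imaginary parts, and $a$ is an absolute constant chosen below.

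The variance $v_n(x)$ of $h_n(x)$ is $O(1/\sin s)$. The covariance of $h_n(x)$ and $h_n(x')$ tends to zero when $t\not\equiv t'$ modulo $\pi$. By dominated convergence ${\rm Var}\|h_n\|^2\to0$, and so $\|h_n\|^2\le C\alpha$ with probability tending to one.

Let $\Lambda:=\{t\bmod\pi\in(0,\alpha)\}$, a proportion $\alpha/\pi$ of the sphere. In a chart centred at a fixed point outside $\overline\Lambda$, we have $h_n\to0$. At a fixed $x\in\Lambda$, the nearest $t_j$ gives $v_n(x)\ge a^2(1-1/n)^n\ge a^2/4$. Only those $j$ with $t-t_j$ within $n^{-1/3}$ of $\pi\Z$ contribute. For these, with one common sign and locally uniformly in $z\in\R^2$,
\[
q_j\big(\exp_x(z/\sqrt{E_n})\big)=q_j(x)\big(e^{\pm iz_1}+o(1)\big),
\]
where $z_1$ is the coordinate along $\partial_s$. Hence every limit of $f_n+h_n$ in the chart at $x$ has the form $G_v=F+\sqrt v\,{\rm Re}(\zeta e^{iz_1})$, with $v\ge a^2/4$ and $\zeta$ an independent copy of $\zeta_0$.

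As $v\to\infty$, $G_v/\sqrt v$ tends to a plane wave, whose nodal domains are infinite strips. By Lemma \ref{semi}, $\E\eta(G_v)\to0$. Choose $a$ so that $\E\eta(G_v)\le\cns/4$ for $v\ge a^2/4$. Then \eqref{rep}, Lemma \ref{semi}, Fatou's lemma and the sign symmetry of $f_n+h_n$ give
\[
\limsup\E\cB(f_n+h_n)\le\cns\Big(1-\frac\alpha\pi\Big)+\frac{\cns}2\cdot\frac\alpha\pi=\cns\Big(1-\frac\alpha{2\pi}\Big).
\]
For large $n$ there is therefore a deterministic $\bar h_n$ with $\|\bar h_n\|^2\le C\alpha$ and $\E\cB(f_n+\bar h_n)\le\cns(1-\alpha/7)$. Put $\mathcal A:=\{g:\cB(g)<\cns(1-\alpha/14)\}$. Markov's inequality gives $\P(f_n+\bar h_n\in\mathcal A)\ge\alpha/14$, which proves that Theorem \ref{stab} is sharp. By the Cameron--Martin formula and the Cauchy--Schwarz inequality,
\[
(\alpha/14)^2\le\P(f_n\in\mathcal A)\,e^{\cN_n\|\bar h_n\|^2}\le\P(f_n\in\mathcal A)\,e^{C\alpha\cN_n}.
\]
It remains to take $\alpha=14\eps/\cns$.
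\end{proof}

\section{Local limits: proof of Proposition \ref{structure}}\label{sec-structure}

\subsection{The score and its derivative}

Give $\cH_n$ the norm $|\cdot|:=\sqrt{\cN_n}\|\cdot\|$, for which $f_n$ is standard Gaussian. Let $v_x$ be the reproducing kernel, so that $h(x)=\langle h,v_x\rangle$. Then $|v_x|=1$, and the average of $v_x\otimes v_x$ over $\M$ is $I/\cN_n$. We may assume that each $g_n$ is a bounded random vector: truncating it at a high enough level does not affect the limit and at most doubles $\delta$.

Let $W_n$ be an independent copy of $f_n$. Let $p_t$ be the density of $X_t:=e^{-t}g_n+\sqrt{1-e^{-2t}}\,W_n$ with respect to the law of $f_n$, and put
\[
\Ent(t):=\E\log p_t(X_t),\qquad I(t):=\E|\nabla\log p_t(X_t)|^2 .
\]
We use the standard identities for the Ornstein--Uhlenbeck flow \cite[Chapter 5]{BGL}:
\[
\Ent'(t)=-I(t),\qquad I'(t)=-2I(t)-2\E\|\nabla^2\log p_t(X_t)\|_\HS^2 .
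\]
By joint convexity of relative entropy, $\Ent(t)\le\E|g_n-f_n|^2/(2(e^{2t}-1))$. Hence $I(1)\le2\Ent(1/2)\lesssim\delta^2\cN_n$, and there is $t_n\in[1,2]$ such that
\[
I(t_n)+\E\|\nabla^2\log p_{t_n}(X_{t_n})\|^2_\HS\lesssim\delta^2\cN_n .
\]
Define
\[
U_n:=\nabla\log p_{t_n}(X_{t_n})\in\cH_n,\qquad M_n(x,y):=\langle\nabla^2\log p_{t_n}(X_{t_n})v_x,v_y\rangle .
\]
In the random chart, $\E U_n(x)^2+\E|M_n(x,\cdot)|^2\lesssim\delta^2$ for each $x$. The kernel $M_n$ is symmetric, is an eigenfunction in each variable, and satisfies $|M_n(x,y)|\le|M_n(x,\cdot)|$.

Pass to a subsequence along which $t_n\to t$ and $(g_n,W_n,U_n,M_n)$, together with the prescribed variables, converges in law. The limit $(g,W,U,M)$ is stationary, and $W$ is a random plane wave independent of $g$. Put
\[
X:=e^{-t}g+\sqrt{1-e^{-2t}}\,W,\qquad\rho:=X-U .
\]
The norm of a reproducing kernel space is a supremum of expressions involving finitely many point values. As $r_n\to J_0$, it is lower semicontinuous in the limit, and Fatou's lemma gives
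\begin{equation}\label{UM}
\E U(0)^2+\E|M(0,\cdot)|^2\lesssim\delta^2 ,
\end{equation}
with the norm of $H$.

Call $\varphi$ a \emph{cylinder function} if it is a bounded smooth function, with bounded derivatives, of finitely many values $X(y_j),\rho(y_j)$. Set
\[
\partial_x\varphi:=\sum_j J_0(|x-y_j|)\frac{\partial\varphi}{\partial X(y_j)}+\sum_j\big(J_0(|x-y_j|)-M(x,y_j)\big)\frac{\partial\varphi}{\partial\rho(y_j)} .
\]
The logarithmic gradient of the Lebesgue density of $X_{t_n}$, evaluated at $X_{t_n}$, is $U_n-X_{t_n}$. Integrate by parts in the direction $v_x$. The $L^2$ bounds allow us to pass to the limit, and we obtain
\begin{equation}\label{ibp}
\E[\rho(x)\varphi]=\E[\partial_x\varphi].
\end{equation}

\subsection{The derivative is translation invariant}

\begin{lemma}\label{frozen}
Almost surely, $M(x+z,y+z)=M(x,y)$ for all $x,y,z\in\R^2$.
\end{lemma}

\begin{proof}
Expand $M(x,y)=\sum_{j,k}M_{jk}e_j(x)e_k(y)$. Translations are isometries of $H$, so $x\mapsto M(x,\cdot)$ is a second-order stationary $H$-valued wave. By \eqref{modes} and \eqref{UM}, $\E\sum_k|M_{jk}|^2\lesssim\delta^2$ for every $j$. Let $M^L$ be the sum restricted to $|j|,|k|\le100L$. Then
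\[
M^L(x,y)=\iint e^{i\langle x,\xi\rangle+i\langle y,\xi'\rangle}s(\xi,\xi')\,\sigma(d\xi)\sigma(d\xi'),\qquad\E\|s\|^2_{L^2(\sigma\otimes\sigma)}\lesssim\delta^2L .
\]
By \eqref{tail} and symmetry, $\E\|M-M^L\|^2_{C^1(B_{2L}\times B_{2L})}\to0$ as $L\to\infty$.

Fix $w\in\R^2$, and let $\tilde s(k)$ be the conditional expectation of $e^{i\langle w,\xi'\rangle}s(\xi,\xi')$ given $\xi+\xi'=k$, under $\sigma\otimes\sigma$. With $\nu(dk):=|k|^2(\sigma*\sigma)(dk)$,
\[
\nabla_x\big[M^L(x,x+w)\big]=\int e^{i\langle x,k\rangle}\,\frac{ik\,\tilde s(k)}{|k|^2}\,\nu(dk).
\]
The function $k\tilde s(k)/|k|^2$ has $L^2(\nu)$-norm at most $\|s\|_{L^2(\sigma\otimes\sigma)}$. The density of $\nu$ is $\pi^{-2}|k|(4-|k|^2)^{-1/2}$ on $B_2$, so discs of radius $1/L$ have $\nu$-measure $O(L^{-3/2})$. By \eqref{planch},
\[
\E\int_{B_L}\big|\nabla_x[M^L(x,x+w)]\big|^2dx\lesssim\delta^2L^{3/2}=o(L^2).
\]
The process $x\mapsto\nabla_x[M(x,x+w)]$ is stationary, and therefore vanishes. Letting $w$ range over a countable dense set completes the proof.
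\end{proof}

\subsection{Conditioning on the invariant events}

Let $\cJ$ be the $\sigma$-field of translation invariant events of $(g,W,U,M)$, and $\cI\subset\cJ$ that of $(X,\rho)$. Given $\cI$, all our fields remain stationary. Define
\[
\ee:=\delta^2+\E\big[U(0)^2+|M(0,\cdot)|^2\,\big|\,\cI\big],\qquad m:=\E[M(0,\cdot)|\cI]\in H .
\]
Then $\E\ee\lesssim\delta^2$ and $|m|^2\le\ee$. We make three observations.

First, \eqref{ibp} holds conditionally on $\cI$. Let $\psi$ be a cylinder function and $\psi_L$ the average of its translates over $B_L$. By the ergodic theorem $\psi_L\to\E[\psi|\cI]$ in $L^2$. The functions $J_0(|x-\cdot|)$ and $M(x,\cdot)$ lie in $H$, so \eqref{planch} gives $\E|\partial_x\psi_L|^2=O(1/L)$. Apply \eqref{ibp} to $\varphi\psi_L$ and let $L\to\infty$:
\[
\E\big[(\rho(x)\varphi-\partial_x\varphi)\,\E[\psi|\cI]\big]=0 .
\]
The variables $\E[\psi|\cI]$ are dense in $L^2(\cI)$, which proves the claim.

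Second, in the conditional identity we may replace $M(x,y)$ by $m(y-x)$. Indeed, $M$ is $\cJ$-measurable by Lemma \ref{frozen}. For a bounded function $\varphi$ of $(X,\rho)$ we have $\E[\varphi|\cJ]=\E[\varphi|\cI]$, since both are the limit of the spatial averages of $\varphi$. Thus $\E[M(x,y)\varphi|\cI]=m(y-x)\E[\varphi|\cI]$.

Third, given $\cI$, the field $W$ is still a random plane wave independent of $g$. Since $W$ is mixing and independent of $g$, the spatial averages of $\varphi(g)(\psi(W)-\E\psi(W))$ tend to zero in $L^2$, for bounded $\varphi,\psi$. So this product has conditional expectation zero given $\cJ$, and hence given $\cI$.

\subsection{Conclusion of the proof}

Write $m(-x)=\int e^{i\langle x,\xi\rangle}s(\xi)\sigma(d\xi)$. The kernel $m(y-x)$ represents multiplication by $s$ on $L^2(\sigma)$. Let $S$ be its compression to $H_K$. In the basis $(e_j)$ this is the Toeplitz matrix of the Fourier coefficients of $s$. Consequently $\|S\|^2_\HS\le(2K+1)\ee$, and the rotation average of $S$, which is its diagonal part, is a multiple of the identity. Put $T:=I-S$.

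The coordinates of $P_KX$ and $P_K\rho$ are derivatives at the origin, hence $L^2$-limits of finite differences. The conditional form of \eqref{ibp} therefore gives, for bounded smooth $\varphi$ on $H_K\times H_K$ with bounded derivatives,
\[
\E\big[P_K\rho\;\varphi(P_KX,P_K\rho)\,\big|\,\cI\big]=\E\big[(\nabla_1\varphi+T\nabla_2\varphi)(P_KX,P_K\rho)\,\big|\,\cI\big].
\]
For $\Xi(a,b):=\E[e^{i\langle a,P_KX\rangle+i\langle b,P_K\rho\rangle}|\cI]$ this reads $\nabla_b\Xi=-(a+Tb)\Xi$. Hence, almost surely for all $a,b\in H_K$,
\begin{equation}\label{char}
\Xi(a,b)=\Xi(a,0)\exp\big(-\langle a,b\rangle-\tfrac12\langle Tb,b\rangle\big).
\end{equation}
Taking $a=0$ shows that $P_K\rho$ is conditionally centred Gaussian with covariance $T$. For $K=0$ we get $\E[X(0)^2|\cI]\lesssim1+\ee$, and the same bound follows for $g(0)$ by the third observation. The conditional mean of $g$ is a constant wave, hence zero. This proves (a).

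Now let $(K+1)\ee\le c_0$, with $c_0$ small enough that $\|S\|_\HS\le10^{-3}$. Put $Y:=P_KX-T^{-1}P_K\rho$. The choice $b=-T^{-1}a$ in \eqref{char} gives
\[
\Xi(a,0)=e^{-\langle T^{-1}a,a\rangle/2}\,\E[e^{i\langle a,Y\rangle}|\cI].
\]
On the other hand, by the third observation,
\[
\Xi(a,0)=e^{-(1-e^{-2t})|a|^2/2}\,\E[e^{ie^{-t}\langle a,P_Kg\rangle}|\cI].
\]
Comparing the two formulae, the conditional law of $P_Kg$ is $\E[\gamma_{y,A}|\cI]$ with
\[
y:=e^tY,\qquad A:=e^{2t}(T^{-1}-I)=e^{2t}S+e^{2t}S^2T^{-1}=:A_0+A_1 .
\]
The statements on $A,A_0,A_1$ follow from the properties of $S$. Finally $Y=P_KU+(I-T^{-1})P_K\rho$, so by \eqref{modes}
\[
\E[|y|^2|\cI]\lesssim(2K+1)\,\E[U(0)^2|\cI]+\|S\|_\HS^2\lesssim(K+1)\ee ,
\]
and $\E[y|\cI]=\E[P_Kg|\cI]=0$. This proves (b).\qed

\section{Long nodal arcs: proof of Theorem \ref{arcs}}\label{sec-arcs}

Throughout this section $R$ is large and $\theta:=10^{-6}$. The idea is that many long arcs force many nearly parallel ones. A configuration with many horizontal arcs and one with many vertical arcs differ in many places, which Gaussian concentration forbids.

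\subsection{Straight pieces}

An arc with chord $s$ is \emph{straight} if it stays within distance $s/10$ of the segment joining its endpoints. Let $s_j:=1000^{-j}R/4$, and let $J$ be the largest index with $s_J\ge R^{0.99}$.

\begin{lemma}\label{straight}
An arc with chord at least $R/4$ has either a straight subarc with chord $s_j$ for some $0\le j\le J$, or at least $cR^{1+20\theta}$ non-overlapping subarcs with chord $20$.
\end{lemma}

\begin{proof}
Using successive exit times from discs, an arc with chord $d$ contains $\lfloor d/s\rfloor$ non-overlapping subarcs with chord $s$. If an arc with chord $s$ is not straight, it has a point whose distances to the endpoints add up to at least $2\sqrt{0.26}\,s>1.019s$. It then contains $1017$ non-overlapping subarcs with chord $s/1000$. If the first alternative fails, iteration gives $1017^J$ subarcs with chord $s_J$, and so at least $cR\cdot1.017^J$ with chord $20$. Since $\log1.017/\log1000>1/500$, we have $1.017^J\ge cR^{1/50000}$.
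\end{proof}

Let $\mathcal M$ be the set of waves having at most $R^\theta$ zeros on each circle $\partial B(z,5)$, $z\in\Z^2\cap B_{8R}$. By Lemma \ref{jensen},
\begin{equation}\label{PM}
\P(F\notin\mathcal M)\lesssim R^2e^{-cR^\theta}.
\end{equation}
Suppose that $F\in\mathcal M$ and $\Arc(F;R/4,5R)>R^{1-\theta}$. By \eqref{count}, at most $CR^{1-19\theta}$ of these arcs satisfy the second alternative of Lemma \ref{straight}. So at least $R^{1-\theta}/2$ of them have a straight subarc with chord some $s=s_j$.

Round the endpoints of each such subarc to the nearest points $p,q$ of $(s/100)\Z^2$. There are $O(R^{0.02})$ possible triples $(s,p,q)$. Hence for one of them $F$ belongs to the set $\mathcal A=\mathcal A(s,p,q)$ of waves having
\[
k:=\lceil cR^{0.98-\theta}\rceil
\]
disjoint nodal arcs which join $B(p,s/100)$ to $B(q,s/100)$ within distance $s/9$ of the segment $[p,q]$. We claim that, for each triple,
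\begin{equation}\label{PA}
\P(F\in\mathcal A)\le\exp(-R^{\theta/2}).
\end{equation}
With \eqref{PM} and a union bound, this proves the theorem for $\kappa=\theta/3$.

\subsection{Proof of (\ref{PA})}

Suppose that \eqref{PA} fails. Let $\mathcal A'$ be the image of $\mathcal A$ under the rotation by $\pi/2$ about the midpoint of $[p,q]$; it has the same probability. By \eqref{PM}, both $\mathcal A\cap\mathcal M$ and $\mathcal A'\cap\mathcal M$ have probability at least $\frac12\exp(-R^{\theta/2})$.

Borell's inequality \cite{Borell} says that the $r$-neighbourhood, in the norm of $H$, of a set of probability $\Phi(a)$ has probability at least $\Phi(a+r)$. So with probability at least $3/4$ there are $h,h'\in H$ with
\[
|h|,|h'|\lesssim R^{\theta/4},\qquad F+h\in\mathcal A\cap\mathcal M,\qquad F+h'\in\mathcal A'\cap\mathcal M .
\]
Let $\tau:=R^{-1/5}$, and consider the unit squares centred at points of $\Z^2\cap B_{8R}$. By Lemma \ref{bul} and Markov's inequality, with probability at least $3/4$ the wave $F$ is $\tau$-stable on all but $CR^{1.9}$ of them. Fix a realization with both properties.

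Call a square \emph{bad} if $F$ is not $\tau$-stable on it, or if $|h(x)|+|h'(x)|>\tau/10$ at one of its points. By \eqref{planch} and the Sobolev inequality, the squares of the second kind number at most $CR^{1+\theta/2}\tau^{-2}$. Thus there are $O(R^{1.9})$ bad squares. Let $\Sigma$ be the union of the bad squares and of the complement of $B_{7R}$.

Choose a Lipschitz function $\omega$ with values in $[0,1]$ such that
\begin{itemize}
\item $\omega=1$ where $|F|\le\tau/4$ and ${\rm dist}(\cdot,\Sigma)\ge1$;
\item $\omega=0$ where $|F|\ge\tau/2$ or ${\rm dist}(\cdot,\Sigma)\le1/2$.
\end{itemize}
On its support $|\nabla F|\ge\tau/2$. Let $\Theta$ be the time-one flow of $\omega\nabla F/|\nabla F|$; it moves points by at most $1$.

Let $x$ be a zero of $F+h$ with ${\rm dist}(x,\Sigma)\ge2$. Then $|F(x)|\le\tau/10$. Along the trajectory of $x$, the function $F$ is non-decreasing, and it grows at rate at least $\tau/2$ until it reaches $\tau/4$. Hence $F(\Theta(x))\ge\tau/4$, and
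\begin{equation}\label{push}
(F+h')(\Theta(x))>0 .
\end{equation}

Let $\Gamma_1,\dots,\Gamma_k$ and $\Gamma'_1,\dots,\Gamma'_k$ be the nodal arcs of $F+h$ and $F+h'$ given by $\mathcal A$ and $\mathcal A'$. They lie in $B_{6R}$. Consider the square of side $s/2$ centred at the midpoint of $[p,q]$, with a side parallel to that segment. Each $\Theta(\Gamma_i)$ crosses it in one direction and each $\Gamma'_j$ in the other, so they intersect.

By \eqref{push}, this can only happen at a point $\Theta(x)$ with $x\in\Gamma_i$ within distance $2$ of a bad square. Then $\Gamma_i$ and $\Gamma_j'$ both meet $B(z,4)$, where $z$ is the centre of that square, and so both meet $\partial B(z,5)$. By the definition of $\mathcal M$, each bad square accounts for at most $R^{2\theta}$ pairs $(i,j)$. Therefore $k^2\lesssim R^{1.9+2\theta}$, whereas $k^2\ge cR^{1.96-2\theta}$. This contradiction proves \eqref{PA}.\qed

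\section{The nodal count: proof of Proposition \ref{transport}}\label{sec-count}

\subsection{A second order expansion}

For $\psi\in L^2(\gamma)$ on $H_K$, with norm $\|\psi\|_2$, define
\[
\ell_\psi(y):=\int\psi(G)\langle y,G\rangle\,d\gamma,\qquad Q_\psi(A):=\frac12\int\psi(G)\big(\langle AG,G\rangle-\Tr A\big)\,d\gamma .
\]
We have $|\ell_\psi(y)|\le\|\psi\|_2|y|$ and $|Q_\psi(A)|\le\|\psi\|_2\|A\|_\HS$.

\begin{lemma}\label{taylor}
If $|y|\le1/8$ and $\|A\|_\HS\le1/8$, then uniformly in $K$
\[
|\gamma_{y,A}(\psi)-\gamma(\psi)-\ell_\psi(y)-Q_\psi(A)|\lesssim\|\psi\|_2\big(|y|^2+\|A\|_\HS^2\big).
\]
\end{lemma}

\begin{proof}
The $\gamma_{y,A}$-expectation of $e^{\langle a,G\rangle-|a|^2/2}$ is $e^{\langle y,a\rangle+\langle Aa,a\rangle/2}$. Hence the density $d\gamma_{y,A}/d\gamma$ is the Wick exponential $\sum_jp^{\diamond j}/j!$ of $p:=\langle y,G\rangle+\frac12(\langle AG,G\rangle-\Tr A)$. The Wick power $p^{\diamond j}$ is a sum of multiple Wiener integrals of order at most $2j$, and the norms of their kernels add up to at most $(|y|+\|A\|_\HS/2)^j$. Since $\sqrt{(2j)!}\le2^jj!$, we get $\|p^{\diamond j}\|_2/j!\le(2|y|+\|A\|_\HS)^j$. Now sum over $j\ge2$.
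\end{proof}

\subsection{Decomposition by scales}

Let $R$ range over $R_0,2R_0,4R_0,\dots$, where $R_0$ is a large absolute integer, and always put
\[
K:=200R,\qquad\tau:=e^{-K/10}.
\]
Fix a non-increasing Lipschitz function $\chi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty]$. Set $\vartheta_{R_0}(d):=\chi(d/R_0)$, and $\vartheta_R(d):=\chi(d/R)-\chi(2d/R)$ for $R>R_0$. Fix also a radial Lipschitz probability density $w$ supported in $B_1$.

For a bounded set $D$, let $z(D)$ be the Steiner point of its convex hull. This point lies in the closed convex hull, commutes with rigid motions, and is Lipschitz for the Hausdorff distance. For a wave $G$ define
\[
N_R(G):=\frac1{R^2}\sum_D\vartheta_R(\diam D)\,w\big(z(D)/R\big),
\]
the sum being over the bounded components of $\{G>0\}$. Only domains inside $B_{3R}$ contribute, so $N_R\lesssim1$ by Faber--Krahn. For a stationary wave, the mass transport principle gives $\E N_R(G)=\E[\eta(G)\vartheta_R(\diam D_0)]$. Thus
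\begin{equation}\label{mtp}
\E\sum_{R'\le R}N_{R'}(G)=\E\big[\eta(G)\,\chi(\diam D_0/R)\big].
\end{equation}
Put
\[
\Psi_R(G):=\sum_{R'\le R}N_{R'}(P_KG),\qquad\psi_R:=\Psi_R-\Psi_{R/2},\qquad\Psi_{R_0/2}:=0 .
\]
These are functions on $H_K$, bounded by $C\log R$. They are invariant under rotations and under multiplication by positive constants.

Let $\Omega_R$ be the set of $G\in H_K$ which are $\tau$-stable on $B_{6R}$ and satisfy $|G|\le K^3$ and $\Arc(G;R/3,4R)\le C_1R\log R$, with $C_1$ a large absolute constant. Define
\[
Z_R(G):=\frac{1+\Arc(G;R/3,4R)}{R^2}\,\one_{\Omega_R}(G)+(\log R)\,\one_{\Omega_R^c}(G).
\]
Let $G\in\Omega_R$, and let $G'$ be a wave with $\|G'-G\|_{C^1(B_{6R})}\le\tau^2$. Lemma \ref{isotopy} matches the nodal arcs and domains of $G$ and $G'$ up to a displacement $O(\tau)$. Therefore
\begin{gather}
|N_{R'}(G')-N_{R'}(G)|\lesssim\tau\qquad(R'\le R),\label{close}\\
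\Arc(G';R/2,3R)\le\Arc(G;R/3,4R)\le\Arc(G';R/4,5R).\label{arcclose}
\end{gather}
By \eqref{tail}, this applies to $G'=P_{K/2}G$. Moreover, for $R>R_0$ the outer boundaries of the domains counted by $N_R(G)$ are disjoint nodal loops of diameter at least $R/2$. It follows that
\begin{equation}\label{major}
|\psi_R|\lesssim Z_R\quad\text{on }H_K .
\end{equation}

\begin{lemma}\label{size}
Let $\|A\|_\HS\le1/8$. If $|y|\le K$, then $\gamma_{y,A}(\Omega_R^c)\lesssim K^{-4}$. Moreover, for all $y\in H_K$,
\[
\gamma_{y,A}(Z_R)\lesssim R^{-1-\kappa/2}(1+|y|^2),\qquad\|Z_R\|_2\lesssim R^{-1-\kappa/2}.
\]
\end{lemma}

\begin{proof}
Since $Z_R\lesssim\log R$, we may assume $|y|\le K$. Let $G$ have law $\gamma_{y,A}$. Then $\E|G|^2\lesssim K^2$, and $|G|$ bounds all derivatives of $G$ and all coefficients $b_j(G(z+\cdot))$. For $x\in B_{7R}$, the covariance matrix of $(G(x),\nabla G(x))$ is bounded below, by \eqref{tail} and $I+A\ge I/2$. So this vector has a bounded density.

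Chebyshev's inequality and Lemma \ref{bul} now show that the conditions on $|G|$ and on stability fail with probability $O(K^{-4})$. Lemma \ref{jensen}, with $s=6\log K$, shows that outside probability $O(K^{-4})$ there are $O(\log R)$ zeros on each circle $\partial B(z,5)$, $z\in\Z^2\cap B_{5R}$. Every arc with chord at least $R/3$ has $cR$ subarcs with chord $20$, so \eqref{count} gives the third condition. This proves the first claim.

Let $\mathcal E:=\Omega_R\cap\{\Arc(G;R/3,4R)>R^{1-\kappa}\}$. By \eqref{tail}, $\|F-P_KF\|_{C^1(B_{6R})}\le\tau^2$ outside probability $O(e^{-K})$. Hence \eqref{arcclose} and Theorem \ref{arcs} give $\gamma(\mathcal E)\lesssim\exp(-R^\kappa)$. The relative entropy of $\gamma_{y,A}$ with respect to $\gamma$ is at most $1+|y|^2$, so the entropy inequality yields
\[
\gamma_{y,A}(\mathcal E)\le\frac{1+|y|^2+\log2}{\log(1/\gamma(\mathcal E))}\lesssim R^{-\kappa}(1+|y|^2).
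\]
Both remaining claims follow from
\[
Z_R\lesssim R^{-1-\kappa}+R^{-1}(\log R)\one_{\mathcal E}+(\log R)\one_{\Omega_R^c}.\qedhere
\]
\end{proof}

\subsection{Summing the scales}

Take a subsequence realizing the upper limit in Proposition \ref{transport}. Apply Proposition \ref{structure}, with $\eta_n$ as the prescribed variable, and call its limit $\eta_\infty$. Write $\E_\cI$ and $\P_\cI$ for conditioning on $\cI$. We shall show that
\begin{equation}\label{goal}
|\E_\cI\eta_\infty-\E\eta(F)|\lesssim\ee .
\end{equation}
Since $\eta$ and $\eta_\infty$ are bounded, this is trivial when $(200R_0+1)\ee>c_0$. Otherwise let $R_*$ be the largest scale with $(200R_*+1)\ee\le c_0$. It is $\cI$-measurable, and $1/R_*\lesssim\ee$.

\medskip\noindent\emph{Scales up to $R_*$.} Let $R\le R_*$ and $\psi=\psi_R$. We claim that, for $\|A\|_\HS\le1/8$ and all $y$,
\[
|\gamma_{y,A}(\psi)-\gamma(\psi)-\ell_\psi(y)-Q_\psi(A)|\lesssim R^{-1-\kappa/2}\big(|y|^2+\|A\|_\HS^2\big).
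\]
For $|y|\le1/8$ this follows from Lemma \ref{taylor}, \eqref{major} and Lemma \ref{size}. For $|y|>1/8$, by \eqref{major} and Lemma \ref{size}, each of the four terms satisfies the bound separately.

Now take $y,A$ from Proposition \ref{structure}(b) and apply $\E_\cI$. The term $\ell_\psi(y)$ has conditional mean zero. By rotation invariance, $Q_\psi(A_0)$ is a multiple of $Q_\psi(I)$. This vanishes, because under $\gamma$ the variable $\psi$ depends only on $G/|G|$ and is independent of $|G|$. Finally $|Q_\psi(A_1)|\lesssim R^{-1-\kappa/2}K\ee$. We obtain
\[
|\E_\cI\psi_R(g)-\E\psi_R(F)|\lesssim R^{-\kappa/2}\,\ee ,
\]
and, summing the geometric series,
\begin{equation}\label{small}
|\E_\cI\Psi_{R_*}(g)-\E\Psi_{R_*}(F)|\lesssim\ee .
\end{equation}

\medskip\noindent\emph{The remaining scales.} From now on $R=R_*$. Let $\mathcal G$ be the event that $P_Kg\in\Omega_R$ and $\|g-P_Kg\|_{C^1(B_{6R})}\le\tau^2$. We have $\E_\cI|y|^2\lesssim1$, so $\P_\cI(|y|>K)\lesssim K^{-2}$. Lemma \ref{size}, together with \eqref{tail}, \eqref{modes} and Proposition \ref{structure}(a), then gives
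\[
\P_\cI(\mathcal G^c)\lesssim K^{-2},\qquad\E_\cI Z_R(P_Kg)\lesssim R^{-1}.
\]
By \eqref{close} and the conditional version of \eqref{mtp},
\begin{equation}\label{r1}
\big|\E_\cI\Psi_R(g)-\E_\cI[\eta(g)\chi(\diam D_0/R)]\big|\lesssim R^{-1}.
\end{equation}

On $\mathcal G$, the wave $g$ has no singular zero in $B_{6R}$. We count its positive domains which meet $B_R$ and have diameter greater than $R$. Those contained in $B_{3R}$ have disjoint outer boundaries, each containing an arc with chord greater than $R$. The others cross the annulus $B_{3R}\setminus B_R$. If there are at least two of these, any two consecutive ones are separated by a nodal arc crossing the annulus. So the total number is at most $1+2\Arc(g;R/2,3R)$, which is $O(R^2Z_R(P_Kg))$ by \eqref{arcclose}.

Each such domain $D$ contributes at most $1$ to $\int_{B_R}\eta(g(x+\cdot))\,dx$. By conditional stationarity,
\begin{equation}\label{r2}
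\E_\cI\big[\eta(g)\one_{\{\diam D_0>R\}}\big]\lesssim\E_\cI Z_R(P_Kg)+\P_\cI(\mathcal G^c)\lesssim R^{-1}.
\end{equation}
By Proposition \ref{structure}(b) with $K=0$, we have $\P_\cI(g(0)=0)=0$. Lemma \ref{semi} and Skorokhod's representation show that, almost surely on $\mathcal G$, $\eta_\infty\le\eta(g)$, with equality if $\diam D_0\le2R$. Hence, on $\mathcal G$,
\[
|\eta_\infty-\eta(g)\chi(\diam D_0/R)|\le\eta(g)\one_{\{\diam D_0>R\}} .
\]
With \eqref{r1} and \eqref{r2} this gives $|\E_\cI\eta_\infty-\E_\cI\Psi_R(g)|\lesssim1/R$.

The estimates \eqref{r1} and \eqref{r2} also hold for $F$, at every scale, since for $F$ we may take $y=0$ and $A=0$. They give $|\E\eta(F)-\E\Psi_R(F)|\lesssim1/R$. Combining these two bounds with \eqref{small} proves \eqref{goal}.

Taking expectations in \eqref{goal} and using \eqref{rep},
\[
\limsup_n|\E\cB^+(g_n)-\E\eta(F)|\lesssim\delta^2 .
\]
The case $g_n=f_n$, in which $\delta$ is arbitrarily small, identifies $\E\eta(F)=\cns/2$. This proves the first half of Proposition \ref{transport}.

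\subsection{The excursion area}

Here only $K=0$ is needed, so that $y$ and $A$ are real numbers. Suppose first that $\ee\le c_0$. Then $g(0)$ has a conditional density, and $\E_\cI g(0)^2=1+A+O(\ee)$. For $\psi=\one_{[u,\infty)}$ we have $Q_\psi(A)=\frac12u\phi(u)A$. Lemma \ref{taylor}, with the trivial bound when $|y|>1/8$, gives
\[
\P_\cI(g(0)\ge u)=1-\Phi(u)+\tfrac12u\phi(u)\big(\E_\cI g(0)^2-1\big)+O(\ee).
\]
When $\ee>c_0$, the same formula holds by Proposition \ref{structure}(a).

It remains to compare with finite $n$. Since $\P(g(0)=u)\le\P(\ee>c_0)\lesssim\delta^2$, the limit points of $\E\mathcal L_2(g_n;u)$ are within $O(\delta^2)$ of $\P(g(0)\ge u)$. Also $g_n(0)^2\le2f_n(0)^2+2(g_n-f_n)(0)^2$, and $f_n(0)^2$ is uniformly integrable. So the limit points of $\E\|g_n\|^2=\E g_n(0)^2$ are within $2\delta^2$ of $\E g(0)^2$. Taking expectations in the last display gives $\limsup|\E\mathcal R(g_n;u)|\lesssim\delta^2$.\qed

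\appendix
\section{Technical lemmas on zero sets}\label{app}

The following facts are standard; compare \cite{NS09,NS16}. In this appendix, ``bounded density'' means bounded by an absolute constant.

\begin{lemma}\label{bul}
Let $G$ be a random $C^2$ function on $B(z,1)$. Suppose that $(G(x),\nabla G(x))$ has a bounded density for every $x$, and that $\E\|G\|_{C^2}^2\le L^2$ with $L\ge1$. For $0<\tau<1/4$, the probability that $G$ is not $\tau$-stable on the unit square centred at $z$ is $O(L\sqrt\tau)$.
\end{lemma}

\begin{proof}
Let $\Lambda\ge1$. If $\|G\|_{C^2}\le\Lambda$ and stability fails at some point of the square, then $|G|+|\nabla G|\lesssim\tau$ on a disc of radius $\tau/\Lambda$. The set where this inequality holds has expected area $O(\tau^3)$. The probability is therefore $O(\Lambda^2\tau+L^2/\Lambda^2)$. Take $\Lambda^2=L/\sqrt\tau$.
\end{proof}

\begin{lemma}\label{jensen}
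Let $G$ be a random wave, $z\in\R^2$ and $L\ge1$. Suppose that $G(z+(5,0))$ has a bounded density and that $\E|b_j(G(z+\cdot))|^2\le L^2$ for all $j$. For $s\ge1$, outside probability $O(e^{-s})$, the wave $G$ has $O(s+\log L)$ zeros on $\partial B(z,5)$.
\end{lemma}

\begin{proof}
The restriction of $G$ to the circle extends to the entire function $t\mapsto\sum_jb_j(G(z+\cdot))\,i^jJ_j(5)e^{ijt}$. Its maximum modulus on $\{|t|\le4\pi\}$ has expectation $O(L)$. Outside probability $O(e^{-s})$, this maximum is at most $Le^s$ and the modulus at $t=0$ is at least $e^{-s}$. Jensen's formula then bounds the number of zeros in $\{|t|\le2\pi\}$.
\end{proof}

An arc with chord $20$ starts within distance $1$ of some $z\in\Z^2$, and must then meet $\partial B(z,5)$. Suppose that $G$ has at most $m$ zeros on each of these circles with $|z|<b+1$, where $b\ge1$. Then, for any family of disjoint nodal arcs in $B_b$,
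\begin{equation}\label{count}
\text{the total number of non-overlapping subarcs with chord $20$ is }O(b^2m).
\end{equation}

\begin{lemma}\label{isotopy}
Let $R\ge1$ and let $\tau>0$ be small enough. Let $G,G'$ be smooth, with $G$ $\tau$-stable on $B_{6R}$ and $\|G'-G\|_{C^1(B_{6R})}\le\tau^2$. Then $G'$ has no singular zero in $B_{6R}$. Moreover there is a homeomorphism $\Theta$ of the plane, moving points by $O(\tau)$, such that $G'(\Theta(x))$ and $G(x)$ have the same sign, or both vanish, for every $x\in B_{5R}$.
\end{lemma}

\begin{proof}
Put $G_s:=G+s(G'-G)$, $0\le s\le1$. In $B_{6R}$ we have $|\nabla G_s|\ge\tau/3$ wherever $|G_s|\le\tau/2$. Let $\omega$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on $B_{11R/2}$ and supported in $B_{6R}$. With $\chi$ as in \S\ref{sec-count}, let $\Theta$ be the flow from $s=0$ to $s=1$ of the vector field
\[
-\omega\,\chi(4|G_s|/\tau)\,(G'-G)\,\frac{\nabla G_s}{|\nabla G_s|^2},
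\]
whose length is at most $3\tau$. Along a trajectory starting in $B_{5R}$, the value of $G_s$ is constant as long as $|G_s|<\tau/4$. Its sign is therefore preserved.
\end{proof}

\end{document}
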